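\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\newcommand{\hhat}{\widehat{h}_\varphi}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[A short proof of the portrait theorem]{A short proof of the portrait theorem for rational maps over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $0$, let $\varphi\in K(z)$ have degree $d\ge 2$, and let $\alpha\in\bP^1(K)$ have positive canonical height. Ghioca, Nguyen and Tucker proved that, apart from obstructions coming from total ramification, all but finitely many pairs $(m,n)$ occur as the preperiod and minimum period of $\alpha$ modulo some place of $K$. We give a short proof of their theorem, with its full uniformity and effectivity, using the discriminant of a binary form and the Riemann-Hurwitz formula. The proof gives the exceptional set by an explicit inequality, and it shows that the number of places realizing $(m,n)$ has order of magnitude $d^{m+n}$.
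\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

We fix an algebraically closed field $k$ of characteristic $0$ and the function field $K$ of a smooth projective curve of genus $g$ over $k$. Places of $K$ are taken to be trivial on $k$, so they are the points of this curve and they have residue field $k$. We also fix a rational map $\varphi\in K(z)$ of degree $d\ge 2$. We write $\varphi^j$ for its $j$-th iterate, $\hhat$ for its canonical height, and $h(\varphi)$ for the height of its vector of coefficients (see Section~\ref{prelim}).

\begin{defi}
Let $(m,n)\in\Z_{\ge0}\times\N$. A point $x$ has \emph{portrait} $(m,n)$ under a self-map $f$ of a set if $f^m(x)$ is the first periodic term of the sequence $x,f(x),f^2(x),\dots$ and its minimum period is $n$. If $\varphi$ has good reduction at $\fp$, then $\alpha\in\bP^1(K)$ has \emph{portrait $(m,n)$ modulo $\fp$} if the reduction of $\alpha$ has portrait $(m,n)$ under the reduction of $\varphi$.
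\end{defi}

The question of which portraits a given point acquires modulo primes goes back to Bang \cite{Bang} and Zsigmondy \cite{Zsigmondy} in the case of the multiplicative group. For rational maps over number fields, Ingram and Silverman \cite{IS} conjectured that a wandering point misses only finitely many portraits. Faber and Granville \cite{FG} found that total ramification gives counterexamples, and they amended the conjecture. Ghioca, Nguyen and Tucker \cite{GNT} found a second obstruction of the same kind and proved that over function fields there are no others. Later, Doyle \cite{Doyle} determined all the missing portraits for $z^d+t$ over $k(t)$, and a squarefree variant, under additional hypotheses on ramification, was deduced in \cite{GNT2} from a deep theorem of Yamanoi. The two obstructions are as follows.

\begin{defi}
We denote by $X(\varphi)$ the set of $n\in\N$ for which all points of $\bP^1(\Kbar)$ of minimum period $n$ (if any) are totally ramified points of $\varphi$. For $\alpha\in\bP^1(K)$, we denote by $Y(\varphi,\alpha)$ the set of $m\ge1$ for which $\varphi^{m-1}(\alpha)$ is a totally ramified point of $\varphi$.
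\end{defi}

Our purpose is to give a simpler proof of \cite[Theorem~1.3]{GNT}:

\begin{thm}[Ghioca-Nguyen-Tucker]\label{main}
For all $\tau,s>0$ there is an effectively computable finite set $\cZ(\tau,s)\subset\Z_{\ge0}\times\N$, depending only on $K$, $\varphi$, $\tau$ and $s$, for which the following holds. Let $S$ be a set of at most $s$ places of $K$ outside which $\varphi$ has good reduction, and let $\alpha\in\bP^1(K)$ satisfy $\hhat(\alpha)>\tau$. If $(m,n)\notin\cZ(\tau,s)$, $m\notin Y(\varphi,\alpha)$ and $n\notin X(\varphi)$, then $\alpha$ has portrait $(m,n)$ modulo some place $\fp\notin S$.
\end{thm}

What we prove is the following count. We have not tried to optimize the constants.

\begin{thm}\label{count}
Let $S$ be a finite set of places of $K$ outside which $\varphi$ has good reduction, and put $E=g+3h(\varphi)+\#S$. Let $\alpha\in\bP^1(K)$ satisfy $\hhat(\alpha)>0$. Suppose that $m+n\ge22$, $m\notin Y(\varphi,\alpha)$ and $n\notin X(\varphi)$. Then the number $N(m,n)$ of places $\fp\notin S$ modulo which $\alpha$ has portrait $(m,n)$ satisfies
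\[
N(m,n)\ \ge\ d^{m+n-22}\,\hhat(\alpha)-n\,d^{48}E .
\]
\end{thm}

Theorem~\ref{main} follows at once, with
\[
\cZ(\tau,s)=\bigl\{(m,n):\ m+n<22\ \text{ or }\ d^{m+n}\tau\le n\,d^{70}\,(g+3h(\varphi)+s)\bigr\}.
\]
Indeed, outside this set the lower bound for $N(m,n)$ is positive, and the set is finite because $d^{m+n}/n\to\infty$ as $m+n\to\infty$.

\begin{remark}
The set $\cZ(\tau,s)$ depends on $K$ and $\varphi$ only through $g$, $d$ and $h(\varphi)$. Also, \eqref{return} below gives $N(m,n)\le 3d^{m+n}\hhat(\alpha)+12h(\varphi)$, so the bound in Theorem~\ref{count} has the correct order of magnitude as $m+n\to\infty$.
\end{remark}

The proof compares the height of a finite Galois-stable subset of $\bP^1(\Kbar)$ with the number of places at which two of its points collide. The discriminant bounds this number from above, and the Riemann-Hurwitz formula bounds it from below. Subtracting gives one estimate, Proposition~\ref{key}, which we apply twice. For $n\le17$ we apply it to the points of portrait $(1,n)$; such points exist because $n\notin X(\varphi)$. For $n\ge18$ we apply it to the preimages of $\varphi^m(\alpha)$ that lie off the orbit of $\alpha$; such points exist because $m\notin Y(\varphi,\alpha)$.

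Several of the ideas come from earlier work. Pulling a target back by a fixed iterate to obtain three points is a device of Silverman \cite{Sil93}, used for primitive divisors in \cite{FG, GrNT}. From \cite{GNT} we take the plan of sending three preimages to $0,1,\infty$, the two choices of target, and the removal of smaller periods by a height count. Doyle \cite{Doyle} already treats all $m\ge1$ together for $z^d+t$. Lemma~\ref{lower} combines Silverman's proof \cite{SilABC} of the Mason-Stothers $abc$-theorem \cite{Mason, Stothers} with the classical use of cross-ratios for binary forms of given discriminant (see \cite{BM}).

The simplification lies in what is no longer needed. The proof in \cite{GNT} has three ranges of $(m,n)$. One of them ($m$ small, $n$ large) rests on a technical primitive divisor estimate \cite[Section~4.1]{GNT}, which has three subranges of its own. That range and that estimate both disappear here, since Proposition~\ref{key} holds whether or not the preimages of the target include critical points or $\infty$. The description of $X(\varphi)$ through Kisaka's classification is not used either. Finally, \cite{GNT} estimates separately the genus of a splitting field, the poles of the preimages, the bad places of a change of coordinates, and the places where the preperiod drops. Here Lemma~\ref{upper} replaces all four estimates.

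The paper is organized as follows. Section~\ref{prelim} recalls the standard facts that we use. Section~\ref{proof} contains the proof of Theorem~\ref{count}, and Section~\ref{future} raises two questions.

\section{Preliminaries}
\label{prelim}

\subsection{Reduction of points and of rational maps}

For each place $\fp$ of $K$ we choose an extension of $\fp$ to $\Kbar$. It defines a reduction map $r_\fp:\bP^1(\Kbar)\to\bP^1(k)$, and we write $a\equiv b\pmod\fp$ when $r_\fp(a)=r_\fp(b)$. The map $\varphi$ has \emph{good reduction} at $\fp$ if its reduction $\varphi_\fp$ has degree $d$. In that case $r_\fp\circ\varphi=\varphi_\fp\circ r_\fp$ (see \cite[Chapter~2]{Silverman-book}).

We call $\Sigma\subset\bP^1(\Kbar)$ a \emph{stable set} if it is finite, nonempty and invariant under $\Gal(\Kbar/K)$. We then put
\[
D(\Sigma)=\{\fp:\ r_\fp\text{ is not injective on }\Sigma\}.
\]
The extensions of $\fp$ to $\Kbar$ are all conjugate, so $D(\Sigma)$ does not depend on our choices.

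\subsection{Heights in function fields}

Let $L/K$ be a finite extension. For a place $\fq$ of $L$, let $v_\fq$ be the valuation with value group $\Z$. The valuation of a vector or of a form is the least valuation of its coefficients. The height of a point $x$ of projective space over $L$ is
\[
h(x)=-\frac1{[L:K]}\sum_\fq v_\fq(x)\ \ge\ 0 .
\]
It is independent of $L$ and, by the product formula, of the choice of homogeneous coordinates. For nonconstant $\lambda\in L$, the number $[L:K]\,h(\lambda)$ is the degree of $\lambda$ as a map from the curve of $L$ to $\bP^1_k$. If the coordinates of a point $y$ are polynomials over $k$ in the coordinates of points $x_1,\dots,x_j$, homogeneous of degree $e_i$ in $x_i$, then the ultrametric inequality gives
\begin{equation}\label{multi}
h(y)\le e_1h(x_1)+\dots+e_jh(x_j).
\end{equation}

\subsection{Canonical heights}

Write $\varphi=[F:G]$ with coprime forms $F,G\in K[U,V]$ of degree $d$. Let $h(\varphi)$ be the height of the point of $\bP^{2d+1}(K)$ given by their coefficients, and put $H=3h(\varphi)$. The canonical height $\hhat(x)=\lim_j d^{-j}h(\varphi^j(x))$ of \cite{CS} is nonnegative, vanishes at preperiodic points, and satisfies
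\begin{equation}\label{canonical}
\hhat(\varphi(x))=d\,\hhat(x),\qquad |\hhat(x)-h(x)|\le H\qquad\text{for all }x\in\bP^1(\Kbar).
\end{equation}
The value of $H$ comes from the usual argument. Each of $\Res(F,G)U^{2d-1}$ and $\Res(F,G)V^{2d-1}$ can be written as $F_1F+G_1G$, where $F_1$ and $G_1$ are homogeneous of degree $d-1$ in $U,V$ and of degree $2d-1$ in the coefficients of $\varphi$. Evaluating at $x$ and summing valuations gives $d\,h(x)\le h(\varphi(x))+(2d-1)h(\varphi)$. In the other direction, \eqref{multi} gives $h(\varphi(x))\le d\,h(x)+h(\varphi)$. Telescoping yields $|\hhat-h|\le\frac{2d-1}{d-1}h(\varphi)\le H$.

For a finite set $\Sigma$ we write $h(\Sigma)=\sum_{a\in\Sigma}h(a)$ and $\hhat(\Sigma)=\sum_{a\in\Sigma}\hhat(a)$. Since a point has at most $d$ preimages,
\begin{equation}\label{pullback}
\hhat(\varphi^{-1}(\Sigma))\le\hhat(\Sigma).
\end{equation}

\subsection{The Riemann-Hurwitz formula}

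Let $f:C_1\to C_2$ be a nonconstant morphism of smooth projective curves of genera $g_1,g_2$ over an algebraically closed field of characteristic $0$. For every finite set $W\subset C_2$,
\begin{equation}\label{RH}
2g_1-2+\#f^{-1}(W)\ \ge\ (\deg f)\,(2g_2-2+\#W),
\end{equation}
with equality if $f$ is unramified over $C_2\setminus W$.

\section{Proof of Theorem~\ref{count}}
\label{proof}

In this section $S$ and $E=g+H+\#S$ are as in Theorem~\ref{count}.

\subsection{Two preliminary estimates}

We bound the number of collisions first from above and then from below.

\begin{lemma}\label{upper}
Every stable set $\Sigma$ satisfies $\#D(\Sigma)\le(2\#\Sigma-2)\,h(\Sigma)$.
\end{lemma}

\begin{proof}
We may assume that $e=\#\Sigma\ge2$. Let $Q\in K[U,V]$ be a form of degree $e$ whose zero set is $\Sigma$. By Gauss's lemma, $-\sum_\fp v_\fp(Q)=h(\Sigma)$. The discriminant of $Q$ is nonzero, and it is homogeneous of degree $2e-2$ in the coefficients. Hence the integer
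\[
v_\fp(\Disc Q)-(2e-2)\,v_\fp(Q)
\]
does not change when $Q$ is rescaled. Rescaling so that $v_\fp(Q)=0$, we see that it is nonnegative, and that it is positive when $\fp\in D(\Sigma)$. By the product formula, its sum over all $\fp$ is $(2e-2)h(\Sigma)$.
\end{proof}

\begin{lemma}\label{lower}
Let $\Sigma$ be a stable set with at least three points, and let $x\in\bP^1(K)\setminus\Sigma$. Then $\#D(\Sigma\cup\{x\})\ge h(x)-h(\Sigma)-2g$.
\end{lemma}

\begin{proof}
Put $T=D(\Sigma\cup\{x\})$. Let $L=K(\Sigma)$, a Galois extension of $K$, of genus $g_L$ say, and let $T_L$ be the set of places of $L$ above $T$. If $\sigma$ lies in the inertia group of a place $\fq\notin T_L$, then for each $a\in\Sigma$ the points $a$ and $\sigma(a)$ of $\Sigma$ have the same reduction at $\fq$, so they are equal. Thus $\sigma=1$, and $L/K$ is unramified outside $T$.

Choose distinct $a,b,c\in\Sigma$. Represent $a,b,c,x$ by vectors in $L^2$, write $[\,\cdot\,,\cdot\,]$ for the determinant, and consider the cross-ratio
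\[
\lambda=\frac{[x,a]\,[c,b]}{[x,b]\,[c,a]}\in L .
\]
Outside $T_L$ the four points have distinct reductions, so $\lambda$ takes the values $0,1,\infty$ only on $T_L$. If $\lambda$ is nonconstant, we apply \eqref{RH} first to $\lambda$ and then to $L/K$:
\[
[L:K]\,h(\lambda)\ \le\ 2g_L-2+\#T_L\ =\ [L:K]\,(2g-2+\#T).
\]
Hence $h(\lambda)\le 2g+\#T$, and this also holds if $\lambda$ is constant.

Since $[a,b]\,x=[x,b]\,a-[x,a]\,b$, the point $x$ is represented by the vector $[c,b]\,a-\lambda\,[c,a]\,b$. This vector is linear in each of $a$, $b$, $c$ and $(\lambda,1)$. So \eqref{multi} gives $h(x)\le h(\lambda)+h(\Sigma)\le 2g+\#T+h(\Sigma)$.
\end{proof}

\subsection{A consequence for orbits}

The next result produces places at which an orbit meets a target $A$ while the points of a larger set $B$ remain distinct.

\begin{prop}\label{key}
Let $A\subseteq B$ be stable sets such that $A$ contains a non-periodic point, let $R\ge d^4\,\#B$, and let $x\in\bP^1(K)$. Then there are at least
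\[
\hhat(x)-3R\,\hhat(B)-3R^2E
\]
places $\fp\notin S\cup D(B)$ such that $\varphi^4(x)\equiv a\pmod\fp$ for some $a\in A$.
\end{prop}

\begin{proof}
The stable set $\Sigma=\varphi^{-4}(A)$ has at most $R$ points. It also has at least three. Indeed, if $a\in A$ is not periodic, then the nonempty sets $\varphi^{-j}(a)$ for $j\ge0$ are pairwise disjoint. Let $W$ be their union for $0\le j\le3$. By \eqref{RH},
\[
\#W-1+\#\varphi^{-4}(a)=\#\varphi^{-1}(W)\ge d\,(\#W-2)+2\ge 2\#W-2,
\]
so $\#\varphi^{-4}(a)\ge\#W-1\ge3$.

If $x\in\Sigma$, then all but finitely many places have the required property. Suppose that $x\notin\Sigma$. At a place in $D(\Sigma\cup\{x\})\setminus D(\Sigma)$, the point $x$ is congruent to a point of $\Sigma$. So every place in
\[
D(\Sigma\cup\{x\})\setminus\bigl(D(\Sigma)\cup D(B)\cup S\bigr)
\]
has the required property. Put $M=\hhat(B)+RH$. By \eqref{canonical} and \eqref{pullback}, we have $h(\Sigma)\le M$, $h(B)\le M$ and $h(x)\ge\hhat(x)-M$. By Lemmas~\ref{upper} and~\ref{lower}, the number of places in the displayed set is therefore at least
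\[
\bigl(\hhat(x)-2M-2g\bigr)-(2R-2)M-RM-\#S=\hhat(x)-3RM-2g-\#S .
\]
This is at least $\hhat(x)-3R\,\hhat(B)-3R^2E$.
\end{proof}

From now on $\alpha$, $m$ and $n$ are as in Theorem~\ref{count}. We write $\alpha_j=\varphi^j(\alpha)$ and $t=\hhat(\alpha)>0$. Then $\hhat(\alpha_j)=d^jt$, so the $\alpha_j$ are distinct. In both cases below we use the fact that any self-map of a set is injective on its periodic points.

\subsection{Proof of Theorem~\ref{count}: small $n$}

Suppose that $n\le17$, so that $m\ge5$. Let $P\subset\bP^1(\Kbar)$ be the set of points of minimum period $n$, and take
\[
B=\varphi^{-1}(P),\qquad A=B\setminus P,\qquad x=\alpha_{m-5},\qquad R=d^{23}.
\]
The points of $A$ have portrait $(1,n)$. As $n\notin X(\varphi)$, there are $\beta\in P$ and $a\ne\beta$ with $\varphi(a)=\varphi(\beta)$. This $a$ is not periodic, and it lies in $A$. Moreover $\#B\le d(d^n+1)\le d^{19}$ and $\hhat(B)=0$.

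Let $\fp$ be one of the places given by Proposition~\ref{key}. Since $\varphi(B)\subseteq B$ and $r_\fp$ is injective on $B$, reduction preserves the portrait of each point of $B$. The point $\alpha_{m-1}=\varphi^4(x)$ is congruent to a point of $A$, so it has portrait $(1,n)$ modulo $\fp$. Hence $\alpha$ has portrait $(m,n)$ modulo $\fp$, and
\[
N(m,n)\ge d^{m-5}t-3d^{46}E\ge d^{m+n-22}t-n\,d^{48}E .
\]

\subsection{Proof of Theorem~\ref{count}: large $n$}

Suppose that $n\ge18$, with $m\ge0$ arbitrary. Take
\[
B=\varphi^{-1}(\alpha_m),\qquad A=B\setminus\{\alpha_{m-1}\},\qquad x=\alpha_{m+n-5},\qquad R=d^5,
\]
where $A=B$ if $m=0$. The set $A$ is nonempty because $m\notin Y(\varphi,\alpha)$, and its points are not periodic because they have positive canonical height. Moreover $\#B\le d$, and $\hhat(B)\le d^mt$ by \eqref{pullback}. Proposition~\ref{key} gives at least
\[
d^{m+n-5}t-3d^{m+5}t-3d^{10}E
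\]
places $\fp\notin S\cup D(B)$ at which $\alpha_{m+n-1}$ is congruent to a point of $A$.

Modulo such a place we have $\alpha_{m+n}\equiv\alpha_m$, so $\alpha_m$ and $\alpha_{m+n-1}$ are periodic modulo $\fp$. If $m\ge1$, then $\alpha_{m-1}\not\equiv\alpha_{m+n-1}$ because $\fp\notin D(B)$. These two points have the same image modulo $\fp$, so $\alpha_{m-1}$ is not periodic modulo $\fp$. Thus, for every $m\ge0$, the point $\alpha$ has portrait $(m,j)$ modulo $\fp$ for some divisor $j$ of $n$.

It remains to discard the places with $j\le n/2$. For every $j\ge1$, Lemma~\ref{upper} and \eqref{canonical} give
\begin{equation}\label{return}
\#D(\{\alpha_m,\alpha_{m+j}\})\le 2\,(d^mt+d^{m+j}t+2H)\le 3d^{m+j}t+4H .
\end{equation}
Summing over $1\le j\le n/2$, we discard at most $6d^{m+n/2}t+2nH$ places. Therefore
\[
N(m,n)\ \ge\ d^{m+n-5}t\,\bigl(1-3d^{10-n}-6d^{5-n/2}\bigr)-(3d^{10}+2n)E .
\]
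For $n\ge18$ we have $3d^{10-n}+6d^{5-n/2}\le\frac3{256}+\frac38<\frac12$. So $N(m,n)\ge d^{m+n-6}t-n\,d^{48}E$. This proves Theorem~\ref{count}, and with it Theorem~\ref{main}. \qed

\section{Future directions}
\label{future}

Theorem~\ref{count} determines $N(m,n)$ only up to a factor depending on $d$. Much of the loss occurs in Lemma~\ref{lower}, which uses just three points of $\Sigma$. Is there an equally elementary argument that gives an asymptotic formula for $N(m,n)$ as $n\to\infty$?

In positive characteristic, Lemma~\ref{lower} fails as stated, since the cross-ratio may be inseparable and $L/K$ may be inseparable or wildly ramified. Under which hypotheses on $\varphi$ and on the target does Proposition~\ref{key} survive? The two applications of that proposition would carry over with little change.

\end{document}
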